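\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cO{{\mathcal O}}
\newcommand\ant{\operatorname{ant}}
\newcommand\charc{\operatorname{char}}
\newcommand\id{\operatorname{id}}
\newcommand\Spec{\operatorname{Spec}}

\title[Coherent cohomology of algebraic groups]
{A short proof of Brion's theorem on the coherent cohomology
of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brion showed that the cohomology of the structure sheaf of an algebraic
group is an exterior algebra over the ring of regular functions, and
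described it as a Hopf algebra when the group is connected. We give
a short proof, for all group schemes of finite type over any field.
It uses neither linearized sheaves nor the classification of
anti-affine groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a scheme $X$ over a field $k$, write
$H^*(X) := \bigoplus_{i \geq 0} H^i(X,\cO_X)$. Under the cup product,
this is a graded-commutative algebra with $H^0(X) = \cO(X)$.
If $G$ is a group scheme of finite type, its group law $\mu$ and the
K\"unneth formula give a map
$\mu^* : H^*(G) \to H^*(G) \otimes H^*(G)$, which makes $H^*(G)$
a graded Hopf algebra. Let $P^i(G)$ be the space of primitive classes of
degree $i$, that is, of those $x \in H^i(G)$ with
$\mu^*(x) = x \otimes 1 + 1 \otimes x$.

\medskip

Serre computed $H^*(G)$ for abelian varieties. The purpose of this note
is to reprove the general case, which is due to
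Brion~\cite[Thm.~1.1]{Br13}:

\begin{theorem}\label{thm:main}
For any group scheme $G$ of finite type over $k$, the $\cO(G)$-module
$H^1(G)$ is free of finite rank, and
\[ H^*(G) \cong \Lambda^*_{\cO(G)}(H^1(G)) \]
as graded $\cO(G)$-algebras. The spaces $P^i(G)$ vanish for $i \geq 2$.
If in addition $G$ is connected, then
\[ H^*(G) \cong \cO(G) \otimes \Lambda^*(P^1(G)) \]
as graded Hopf algebras.
\end{theorem}

The only earlier proof known to us is that of~\cite{Br13}. It has two
stages. The first reduces to the case where $G$ is \emph{anti-affine},
i.e., $\cO(G) = k$. This is done by developing a formalism of linearized
sheaves on associated bundles, and then studying $H^*(G)$ as a
$G \times G$-module (see~\cite[\S\S 2, 3]{Br13}). The second stage relies
on the classification of anti-affine groups (see~\cite{Br09, Sancho}).
Tori are removed by the vanishing theorem for non-trivial, algebraically
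trivial line bundles on an abelian variety. Vector extensions are then
treated by induction, or alternatively by means of the acyclicity of the
universal vector extension, a theorem of Laumon and Coleman
(see~\cite[\S 4]{Br13} and~\cite{Laumon, Coleman}).

\medskip

We keep Brion's division into two stages, but need none of these tools.
For the first stage, let $N$ be the largest anti-affine subgroup of $G$.
Pulling back under the multiplication $G \times N \to G$ gives an
explicit map
\[ \psi : H^*(G) \longrightarrow \cO(G) \otimes H^*(N). \]
By its very definition, $\psi$ preserves products, and also coproducts
if $G$ is connected. A single faithfully flat base change shows that
it is bijective (Proposition~\ref{prop:split}). This replaces the whole
of~\cite[\S\S 2, 3]{Br13}.

\medskip

For the second stage, we divide an anti-affine group by one copy of
$\bG_m$ or $\bG_a$ at a time, until an abelian variety is reached.
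Since translations act trivially on cohomology, each pull-back map is
surjective (Proposition~\ref{prop:onto}). There is no need to find its
kernel, because a graded Hopf quotient of an exterior algebra is again
an exterior algebra.

\medskip

Several ingredients of this second stage are not new. Our treatment of
$\bG_a$ in characteristic $0$ is the one in the proof
of~\cite[Prop.~4.3]{Br13}, with a finite difference instead of a vector
field. That $\bG_a$ does not occur in positive characteristic is known
(see~\cite[Prop.~2.2]{Br09} and~\cite{Sancho}); we include a direct
argument. The remark on Hopf quotients is an instance of a classical
argument on elements of lowest degree (see~\cite[\S 3]{MilnorMoore}).

\medskip

Section~\ref{sec:pre} states the three classical theorems that we assume,
all of which are used in~\cite{Br13} as well. The two stages occupy
Sections~\ref{sec:red} and~\ref{sec:ant}, and Theorem~\ref{thm:main}
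is deduced in Section~\ref{sec:fin}.

\section{Preliminaries}
\label{sec:pre}

All schemes are separated and of finite type over $k$. Unadorned
products and tensor products are over $k$, and tensor products of graded
algebras follow the usual sign rule. We use freely the K\"unneth formula
and flat base change. We also use that the quotient map by a normal
subgroup scheme $K$ is a faithfully flat $K$-torsor, and that torsors
under $\bG_m$ and $\bG_a$ are locally trivial for the Zariski topology.

The first result is the affinization theorem
(see~\cite[III.3.8]{DG} or~\cite[Thm.~1]{Br17}):

\begin{theorem}\label{thm:aff}
Every group scheme $G$ has a normal subgroup scheme $G_{\ant}$ such that
$\cO(G_{\ant}) = k$ and $G/G_{\ant}$ is affine. This subgroup is smooth,
connected, and central in the neutral component of $G$.
\end{theorem}

If $G$ is anti-affine, then $G/G_{\ant}$ is trivial, so $G$ is smooth,
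connected and commutative. Next comes Chevalley's theorem
(see~\cite[Thm.~2]{Br17}):

\begin{theorem}\label{thm:che}
Over an algebraically closed field, every smooth connected group scheme
$G$ has a smooth connected affine normal subgroup $L$ such that $G/L$ is
an abelian variety.
\end{theorem}

If $G$ is commutative, then $L$ is a torus or contains $\bG_a$
(see~\cite[Lem.~6.3.4]{Springer}). So either $G$ is an abelian variety, or
it has a closed subgroup isomorphic to $\bG_m$ or $\bG_a$. The third result
is Serre's (see~\cite[Chap.~VII, Thm.~10]{Serre}):

\begin{theorem}\label{thm:serre}
If $A$ is an abelian variety over an algebraically closed field, then
$\dim H^1(A) = \dim A$, and $H^*(A) \cong \Lambda^*(H^1(A))$ as graded
algebras.
\end{theorem}

Finally, for a vector space $V$, we view $\Lambda^*(V)$ as the graded Hopf
algebra in which the elements of $V$ are primitive of degree $1$.

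\begin{lemma}\label{lem:ext}
For $i \geq 2$, the component
$c : \Lambda^i(V) \to V \otimes \Lambda^{i-1}(V)$ of the coproduct is
injective. In particular, $\Lambda^i(V)$ contains no non-zero primitive
element.
\end{lemma}

\begin{proof}
Choose an ordered basis $(v_j)$ of $V$, and let $(v_J)$ be the
corresponding basis of $\Lambda^i(V)$. Then
$c(v_J) = \sum_{j \in J} \pm \, v_j \otimes v_{J \setminus \{ j \}}$.
These sums are non-zero, and no two of them share a basis vector.
\end{proof}

\section{Reduction to the anti-affine case}
\label{sec:red}

Let $G$ be a group scheme, $N := G_{\ant}$, and $m : G \times N \to G$
the multiplication. Let $\varepsilon : H^*(G) \to \cO(G)$ be the projection
to degree $0$, which is a homomorphism of Hopf algebras. Define $\psi$ as
the composition
\[ \begin{CD}
H^*(G) @>{m^*}>> H^*(G) \otimes H^*(N)
@>{\varepsilon \otimes \id}>> \cO(G) \otimes H^*(N).
\end{CD} \]

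\begin{proposition}\label{prop:split}
The map $\psi$ is an isomorphism of graded $\cO(G)$-algebras.
If $G$ is connected, it is an isomorphism of graded Hopf algebras.
\end{proposition}

\begin{proof}
Both arrows are homomorphisms of graded algebras. For $f \in \cO(G)$,
we have $m^*(f) \in \cO(G) \otimes 1$ since $\cO(N) = k$; restricting to
$G \times e$ gives $m^*(f) = f \otimes 1$. So $\psi$ is $\cO(G)$-linear.
If $G$ is connected, then $N$ is central, so $m$ is a group homomorphism
and both arrows are homomorphisms of Hopf algebras. It remains to show
that $\psi$ is bijective.

Write $G/N = \Spec(R)$, and let $q : G \to G/N$ be the quotient map.
Let $U = \Spec(S)$ be the disjoint union of the members of a finite affine
open cover of $G$, with its natural map $u : U \to G$. Then $S$ is
faithfully flat over $R$. As $q$ is an $N$-torsor, the square
\[ \begin{CD}
U \times N @>{m \circ (u \times \id)}>> G \\
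@VVV @VV{q}V \\
U @>{q \circ u}>> G/N
\end{CD} \]
is cartesian. Flat base change thus gives an isomorphism
\[ \theta : S \otimes_R H^*(G) \stackrel{\cong}{\longrightarrow}
H^*(U \times N) = S \otimes H^*(N), \]
which sends $s \otimes x$ to $s \cdot (u^* \otimes \id)(m^*(x))$.
Since $U$ is affine, $u^*$ kills all classes of positive degree. Hence
\begin{equation}\label{eqn:theta}
\theta(s \otimes x) = s \cdot (u^* \otimes \id)(\psi(x)).
\end{equation}
In degree $0$, the isomorphism $\theta : S \otimes_R \cO(G) \to S$ is a left
inverse of $\id_S \otimes_R q^*$. So $q^* : R \to \cO(G)$ is bijective,
by faithful flatness. Identifying $R$ with $\cO(G)$, we may read
(\ref{eqn:theta}) as $\theta = \id_S \otimes_R \psi$. By faithful flatness
again, $\psi$ is bijective.
\end{proof}

\section{The cohomology of anti-affine groups}
\label{sec:ant}

In this section, $G$ denotes an anti-affine group. For $a \in G(k)$,
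let $\tau_a : G \to G$ be the translation by $a$.

\begin{lemma}\label{lem:triv}
Each $\tau_a$ acts on $H^*(G)$ as the identity.
\end{lemma}

\begin{proof}
We have $\tau_a^* = (a^* \otimes \id) \circ \mu^*$. The map
$a^* : H^*(G) \to k$ is the identity on $H^0(G) = k$ and is zero in
positive degrees, so it does not depend on $a$.
Thus $\tau_a^* = \tau_e^* = \id$.
\end{proof}

This yields the inductive step:

\begin{proposition}\label{prop:onto}
Assume that $k$ is algebraically closed. Let $\pi : G \to G'$ be the
quotient by a closed subgroup $K$ isomorphic to $\bG_m$ or $\bG_a$.
If $H^1(G')$ is finite-dimensional, then $\pi^* : H^*(G') \to H^*(G)$ is
surjective.
\end{proposition}

\begin{proof}
Let $\cA := \pi_*(\cO_G)$. Since $\pi$ is affine, we have
$H^*(G) = H^*(G',\cA)$, and $\pi^*$ is induced by the inclusion
$\cO_{G'} \subset \cA$. For $a \in K(k)$, the $\cO_{G'}$-algebra
automorphism $\tau_a^*$ of $\cA$ is the identity on cohomology, by
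Lemma~\ref{lem:triv}. Trivialize the torsor $\pi$ over an affine open
cover $(V_i)$ of $G'$, and let $t_i$ be the function on
$\pi^{-1}(V_i) \cong V_i \times K$ given by the standard coordinate of $K$.

\smallskip

\emph{Case 1: $K = \bG_m$.} We have the weight decomposition
$\cA = \bigoplus_{n \in \bZ} \cA_n$, where $\cA_n$ is generated over $V_i$
by $t_i^n$. Here $\cA_0 = \cO_{G'}$, and $\tau_a^*$ acts on $\cA_n$ as the
scalar $a^n$. For $n \neq 0$, choosing $a$ with $a^n \neq 1$ shows that
$H^*(G',\cA_n) = 0$. As cohomology commutes with direct sums,
$\pi^*$ is bijective.

\smallskip

\emph{Case 2: $K = \bG_a$ and $\charc(k) = 0$.} Over $V_i$ we have
$\cA = \cO_{V_i}[t_i]$, and $\tau_1^* - \id$ sends $t_i^n$ to
$(t_i + 1)^n - t_i^n$, whose leading term is $n t_i^{n-1}$ for $n \geq 1$.
So the sequence
\[ \begin{CD}
0 @>>> \cO_{G'} @>>> \cA @>{\tau_1^* - \id}>> \cA @>>> 0
\end{CD} \]
is exact. Since $\tau_1^* - \id$ is zero on cohomology, the long exact
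sequence shows that $\pi^*$ is surjective.

\smallskip

\emph{Case 3: $K = \bG_a$ and $\charc(k) = p > 0$.} We show that this
cannot happen. For each $n \geq 0$, the functions
$(t_i - t_j)^{p^n} \in \cO(V_i \cap V_j)$ form a \v{C}ech cocycle on $G'$.
The classes of these cocycles are linearly dependent, since $H^1(G')$ is
finite-dimensional. So there exist a non-zero polynomial
$F(t) = \sum_n c_n t^{p^n} \in k[t]$ and functions $f_i \in \cO(V_i)$
such that
\[ F(t_i) - F(t_j) = F(t_i - t_j) = f_i - f_j \]
for all $i,j$. Then the $F(t_i) - f_i$ glue to a non-constant regular
function on $G$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ant}
The space $V := H^1(G)$ is finite-dimensional, and
$H^*(G) \cong \Lambda^*(V)$ as graded Hopf algebras.
\end{proposition}

\begin{proof}
We first claim that $V$ is finite-dimensional, that it generates the
algebra $H^*(G)$, and that $v^2 = 0$ for all $v \in V$. It suffices to
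check this after extending $k$ to its algebraic closure. We then use
induction on $\dim(G)$. If $G$ is an abelian variety,
Theorem~\ref{thm:serre} applies. Otherwise, $G$ contains a copy $K$ of
$\bG_m$ or $\bG_a$, as noted after Theorem~\ref{thm:che}. The group
$G' := G/K$ is anti-affine, since $\cO(G') \subset \cO(G)$, so the claim
holds for $G'$. By Proposition~\ref{prop:onto}, the graded algebra $H^*(G)$
is a quotient of $H^*(G')$, and hence inherits all three properties.

By the claim, the identity of $V$ extends to a surjective homomorphism of
graded algebras $\lambda : \Lambda^*(V) \to H^*(G)$. For $v \in V$, we have
$\mu^*(v) \in V \otimes 1 + 1 \otimes V$ because $H^0(G) = k$; the counit
axiom then shows that $v$ is primitive. So $\lambda$ is a homomorphism of
Hopf algebras.

Suppose that $\lambda$ kills a non-zero $x \in \Lambda^i(V)$, with $i$
minimal; then $i \geq 2$. With the notation of Lemma~\ref{lem:ext}, we have
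$(\lambda \otimes \lambda)(c(x)) = 0$. As $\lambda$ is injective in degrees
$1$ and $i-1$, it follows that $c(x) = 0$, contradicting that lemma.
Thus $\lambda$ is an isomorphism.
\end{proof}

\section{Proof of the main theorem}
\label{sec:fin}

Let $G$ be any group scheme of finite type, $N := G_{\ant}$, and
$V := H^1(N)$. By Propositions~\ref{prop:split} and~\ref{prop:ant},
$V$ is finite-dimensional and we have an isomorphism of graded
$\cO(G)$-algebras
\[ \psi : H^*(G) \stackrel{\cong}{\longrightarrow}
\cO(G) \otimes \Lambda^*(V) = \Lambda^*_{\cO(G)}(\cO(G) \otimes V). \]
So $H^1(G) \cong \cO(G) \otimes V$ is free of finite rank, and $H^*(G)$ is
its exterior algebra.

Next, let $j : N \to G$ be the inclusion, so that
$\psi = (\varepsilon \otimes j^*) \circ \mu^*$. For $x \in P^i(G)$ with
$i \geq 1$, this gives $\psi(x) = 1 \otimes j^*(x)$, and $j^*(x)$ is
primitive since $j$ is a homomorphism. Therefore
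\begin{equation}\label{eqn:prim}
\psi(P^i(G)) \subset 1 \otimes P^i(N) \quad (i \geq 1).
\end{equation}
For $i \geq 2$ we have $P^i(N) = 0$ by Lemma~\ref{lem:ext}, and hence
$P^i(G) = 0$.

Finally, if $G$ is connected, then $\psi$ is an isomorphism of Hopf
algebras. The elements of $1 \otimes V$ are primitive, so
(\ref{eqn:prim}) gives $\psi(P^1(G)) = 1 \otimes V$. Thus
$H^*(G) \cong \cO(G) \otimes \Lambda^*(P^1(G))$ as graded Hopf algebras,
and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The argument also gives the rank of $H^1(G)$. Take $k$ algebraically
closed, and write $N$ as an extension of an abelian variety $A$ by a smooth
connected affine group $L$. In Proposition~\ref{prop:onto}, the map $\pi^*$
is bijective in Case~1, while in Case~2 its kernel in degree $1$ is a line.
So $H^*(A) \to H^*(N)$ is surjective, and is bijective in positive
characteristic. The rank of $H^1(G)$ is $\dim(A) - r$, where $r$ is the
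dimension of the unipotent part of $L$. This agrees
with~\cite[Cor.~4.2, Prop.~4.3]{Br13}.
\end{remark}

\end{document}
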